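\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\problemdef}[3]{%
  \begin{center}\begin{minipage}{0.95\linewidth}
  \textsc{#1}\\[2pt]
  \begin{tabular}{@{}l p{0.82\linewidth}@{}}
  \textbf{Input:} & #2\\ \textbf{Question:} & #3
  \end{tabular}\end{minipage}\end{center}}

\title{A Short Proof of Parameterized Hardness for $L_p$-Norm Maximization
over Zonotopes and $L_p$-Lipschitz Constants of Input Convex Neural Networks}
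\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_p$-Lipschitz constant of a two-layer input-convex ReLU network is the
largest dual norm of a point in an associated zonotope. For each fixed rational
$p\in(1,\infty)$, computing this quantity was recently shown to be W[1]-hard
with respect to the dimension $d$. Under the Exponential Time Hypothesis, it
cannot be done in time $\rho(d)N^{o(d)}$ on inputs of length $N$.

We give a short, self-contained proof of these results. It consists of an exact
identity, whose nonnegative terms vanish simultaneously only at a clique, and
one Taylor expansion. The reduction is explicit and has at most one generator
per edge of the input graph. For the $p$-th power of the norm, it encodes a
$k$-clique in dimension $k$, where earlier reductions use at least $2k$.
\end{abstract}

\section{Introduction}

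A Lipschitz constant bounds how far the output of a neural network can move
when its input is perturbed. For two-layer ReLU networks, computing it is
W[1]-hard with respect to the input dimension $d$ \citep{FGHS26}. One might hope
that \emph{input-convex neural networks} (ICNNs) \citep{AXK17}, whose weights
beyond the first layer are nonnegative, are easier to analyze. For the $L_1$-
and $L_\infty$-norms, they are \citep{FGHS26}.

With two layers, the question for ICNNs is geometric: given $n$ vectors in
$\R^d$, find a subset whose sum is as long as possible. Equivalently, maximize a
norm over the zonotope that the vectors generate. It suffices to inspect the
$\mathcal O(n^{d-1})$ vertices of the zonotope \citep{FFL05}.
\citet{Shenmaier20} and \citet{FGHS25} asked whether $d$ can be removed from the
exponent. Several independent works from 2026 show that it cannot, under
standard assumptions. Our reference point is the main theorem of \citet{Das26},
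which covers all rational $p\in(1,\infty)$ and includes a tight lower bound
under the Exponential Time Hypothesis (ETH).

\subsection{Our Contributions}

We reprove this theorem in full by a simpler reduction from
\textsc{Multicolored Clique}.

In Section~\ref{sec:quadratic}, we represent each edge by a single integer. We
then construct generators whose sums have the form $(x,c)\in\Z^k\times\Z$,
where $c$ should be thought of as a cost. An identity shows that
$\norm{x}_2^2\le c$, and that equality can be attained exactly if the graph has
a clique. This step involves no estimates and no constants to be chosen.

In Section~\ref{sec:Lp}, we place these sums close to the all-ones vector. There,
the linear term in the Taylor expansion of $\norm{\cdot}_p^p$ charges the cost
$c$, and the quadratic term pays out $\norm{x}_2^2$. This proves W[1]-hardness
and the ETH lower bound for all rational $p\in(1,\infty)$ at once
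(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The only outside
complexity result we use is the hardness of \textsc{Multicolored Clique}.

\subsection{Previous Proofs}

\citet{Das26} give two reductions for $p=2$. The first has dimension $2k$. It
obtains its generators from linear programs, whose analysis rests on Farkas'
lemma and an average over the sphere. The second is explicit and has dimension
$2k+1$. It needs quantitative bounds for a gadget on the circle and a case
analysis in which three constants must satisfy four inequalities. A further
reduction doubles the dimension to reach other values of $p$, and a binary
search supplies a rational threshold.

For the other three proofs, we follow the account in \citet{Das26}. The proof of
\citet{Pipeline26} treats $p=2$ in dimension $2k+1$. \citet{DJ26} treat $p=2$ in
dimension $11k+1$, with a slightly weaker ETH bound. \citet{Cao26} treat all
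rational $p\in(1,\infty)$ in dimension $2k+1$, by way of binary constraint
satisfaction and points near the $L_p$-unit circle.

All of these proofs select nodes or values by points on or near a unit circle.
Our reduction selects only edges, and the squared Euclidean norm itself checks
that their endpoints agree. Hence there is no node gadget whose weight has to be
balanced against an edge gadget. We also need no approximate points on a curve
and no binary search.

We take two ideas from this earlier work. The first is to use differences of
consecutive points on a convex curve as generators
\citep[see][Lemma~B.1]{Das26}. The second is to expand the $L_p$-norm around the
all-ones vector \citep[Proposition~5.1]{Das26}. In that proposition, the linear
term is cancelled by doubling the coordinates. Here it carries the cost.

\subsection{Further Related Work}

Our other ingredients are also known in other settings.
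Identity~\eqref{eq:hodge} is the Hodge decomposition of a flow on the complete
graph; see \citet{JLYY11}. Arithmetic node labels are a common tool in
reductions from \textsc{Clique} \citep{ALW14,FGHS26}. Objectives of the form
``linear term minus square'' appear in hardness proofs for quadratic programming
\citep{PV91}, and \citet[Section~8.6]{AH26} use them to force variables into
prescribed finite sets. Our contribution is to combine these ingredients into a
reduction for zonotopes.

\section{Preliminaries}

\textbf{Notation.}
Let $[n]\coloneqq\{1,\dots,n\}$. We write $e_i$ for the standard basis vectors
and $\one$ for the all-ones vector. The $L_p$-Lipschitz constant of
$f\colon\R^d\to\R$ is
$L_p(f)\coloneqq\sup_{x\ne y}|f(x)-f(y)|/\norm{x-y}_p$.

\medskip\noindent\textbf{Zonotopes.}
A matrix $A\in\R^{d\times n}$ generates the zonotope
$Z(A)\coloneqq\{A\lambda:\lambda\in[0,1]^n\}$. A convex function on a cube is
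maximized at a vertex, so for $p\ge1$,
\begin{equation}\label{eq:binary}
\max_{z\in Z(A)}\norm{z}_p^p=\max_{\sigma\in\{0,1\}^n}\norm{A\sigma}_p^p .
\end{equation}
Given vectors $g_0,g_1,\dots,g_q$, an \emph{anchored sum} is a vector
$g_0+\sum_{r=1}^q\sigma_rg_r$ with $\sigma\in\{0,1\}^q$. We call $g_0$ the
\emph{anchor} and $g_1,\dots,g_q$ the \emph{steps}.

\medskip\noindent\textbf{Parameterized Complexity.}
We use the terminology of \citet{Cygan15}. Throughout, $N$ is the bit-length of
the input.

\subsection{Problem Definitions}

The exponent $p$ is fixed and is not part of the input.

\problemdef{$L_p$-Max on Zonotopes}
{A matrix $A\in\Q^{d\times n}$ and a threshold $L\in\Q$.}
{Does some $z\in Z(A)$ satisfy $\norm{z}_p\ge L$?}

\problemdef{Two-Layer ICNN $L_p$-Lipschitz Constant}
{Vectors $a_1,\dots,a_n\in\Q^d$, biases $b_0,\dots,b_n\in\Q$, and a threshold
$L\in\Q$.}
{Does $f(x)=b_0+\sum_{i=1}^n\max\{0,a_i^\top x+b_i\}$ satisfy $L_p(f)\ge L$?}

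\noindent
In \textsc{$L_p^p$-Max on Zonotopes}, the condition $\norm{z}_p\ge L$ is
replaced by $\norm{z}_p^p\ge L$.

\section{\texorpdfstring{$L_p$}{Lp}-Lipschitz Constants of Input-Convex Networks}

We only need the bias-free case of the known duality between networks and
zonotopes \citep{FGHS25}.

\begin{lemma}\label{lem:duality}
Let $p,p'\in(1,\infty)$ with $1/p+1/p'=1$, let
$A=(a_1,\dots,a_n)\in\R^{d\times n}$, and let
$f(x)=\sum_{i=1}^n\max\{0,a_i^\top x\}$. Then
$L_p(f)=\max_{z\in Z(A)}\norm{z}_{p'}$.
\end{lemma}
\begin{proof}
We have $f(x)=\max_{z\in Z(A)}z^\top x$, so $f(x)-f(y)\le f(x-y)$, with equality
for $y=0$. Since the $L_p$- and $L_{p'}$-norms are dual,
\[
L_p(f)=\max_{\norm{x}_p=1}f(x)
=\max_{z\in Z(A)}\max_{\norm{x}_p=1}z^\top x
=\max_{z\in Z(A)}\norm{z}_{p'}.\qedhere
\]
\end{proof}

\section{Reduction to a Quadratic Inequality}\label{sec:quadratic}

Our starting point is the following problem.

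\problemdef{Multicolored Clique}
{A graph $G=(V,E)$ and a partition of $V$ into color classes $V_1,\dots,V_k$.}
{Are there pairwise adjacent nodes $v_1\in V_1,\dots,v_k\in V_k$?}

\noindent
It is W[1]-hard with respect to $k$, and under the ETH it has no
$\rho(k)|V|^{o(k)}$-time algorithm for any computable $\rho$
\citep[Chapters~13 and~14]{Cygan15}. We identify $V$ with $\{1,\dots,|V|\}$. We
assume throughout that $k\ge2$ and that any two color classes are joined by an
edge, since all other instances are trivial.

\medskip\noindent\textbf{Proof idea.}
For each pair of colors $i<j$, we choose an edge between some $u\in V_i$ and
$v\in V_j$, and record it as the integer $t_{ij}=2^u-2^v$. The chosen edges form
a clique exactly if these integers add up to zero around every triangle of
colors. We view $t_{ij}$ as a flow from $i$ to $j$ and let $x_i$ be the net flow
out of $i$. If the sum of the $t_{ij}^2$ is given, then any flow around a
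triangle reduces $\norm{x}_2^2$. So we need a gadget that chooses $t_{ij}$ from
a prescribed set at cost $t_{ij}^2$, and that overcharges for anything else.

\medskip\noindent\textbf{Choosing a number.}
Let $\pi(s)\coloneqq(s,s^2)$. For a set of integers $S=\{s_1<\dots<s_m\}$, let
$P(S)\subset\Z^2$ be the set of anchored sums with anchor $\pi(s_1)$ and steps
$\pi(s_{r+1})-\pi(s_r)$ for $r\in[m-1]$.

\begin{lemma}\label{lem:parabola}
Every $(t,h)\in P(S)$ satisfies $h\ge t^2$. The points of $P(S)$ with $h=t^2$
are exactly the points $\pi(s)$ with $s\in S$.
\end{lemma}
\begin{proof}
Start at the anchor, where $h-t^2=0$, and add the chosen steps in order. Just
before step $r$ is added, we have $t\le s_r$, with equality exactly if no
earlier step was skipped. With $\delta\coloneqq s_{r+1}-s_r>0$, adding step $r$
changes $h-t^2$ by
\[
(2s_r\delta+\delta^2)-(2t\delta+\delta^2)=2\delta(s_r-t)\ge0 .
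\]
Thus $h\ge t^2$ at the end. Equality holds exactly if the chosen steps are the
first $j-1$ for some $j\in[m]$, and then the sum telescopes to $\pi(s_j)$.
\end{proof}

\noindent\textbf{Checking consistency.}
Given numbers $t_{ij}$ for $1\le i<j\le k$, set $t_{ji}\coloneqq-t_{ij}$ and
$x\coloneqq\sum_{i<j}t_{ij}(e_i-e_j)\in\R^k$, so that $x_i=\sum_{j\ne i}t_{ij}$.
Then
\begin{equation}\label{eq:hodge}
\norm{x}_2^2+\sum_{i<j<\ell}(t_{ij}+t_{j\ell}+t_{\ell i})^2
=k\sum_{i<j}t_{ij}^2 .
\end{equation}
To see this, expand the left side. Each square $t_{ij}^2$ occurs twice in
$\norm{x}_2^2$ and $k-2$ times in the sum over triples. Each mixed product has
the form $t_{ij}t_{i\ell}$ with $i,j,\ell$ distinct. It has coefficient $2$ in
$x_i^2$ and coefficient $-2$ in the term of the triple $\{i,j,\ell\}$, and it
occurs nowhere else.

\begin{proposition}\label{prop:quadratic}
From $(G,k)$, one can compute in polynomial time vectors
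$g_0,\dots,g_q\in\{x\in\Z^k:\one^\top x=0\}\times\Z$, with $q<|E|$, such that
every anchored sum $(x,c)$ satisfies $\norm{x}_2^2\le c$. Equality holds for
some anchored sum if and only if $(G,k)$ is a yes-instance.
\end{proposition}
\begin{proof}
\textbf{Construction.}
For $1\le i<j\le k$, define a nonempty set of integers and a linear map by
\[
S_{ij}\coloneqq\{2^u-2^v: u\in V_i,\ v\in V_j,\ \{u,v\}\in E\},
\qquad
\varphi_{ij}(t,h)\coloneqq\bigl(t(e_i-e_j),\,kh\bigr).
\]
Apply $\varphi_{ij}$ to the anchor and the steps of $P(S_{ij})$. Let $g_0$ be
the sum of the images of all anchors, and let $g_1,\dots,g_q$ be the images of
all steps. Then $q<|E|$, and all entries have $\mathcal O(|V|)$ bits.

\textbf{Value of an anchored sum.}
By linearity, the anchored sums are exactly the vectors
$(x,c)=\sum_{i<j}\varphi_{ij}(t_{ij},h_{ij})$, where each $(t_{ij},h_{ij})$ is
chosen freely from $P(S_{ij})$. By \eqref{eq:hodge},
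\begin{equation}\label{eq:defect}
c-\norm{x}_2^2
=k\sum_{i<j}(h_{ij}-t_{ij}^2)
+\sum_{i<j<\ell}(t_{ij}+t_{j\ell}+t_{\ell i})^2 .
\end{equation}
Every term on the right is nonnegative by Lemma~\ref{lem:parabola}.

\textbf{Correctness.}
If $v_1\in V_1,\dots,v_k\in V_k$ form a clique, choose
$(t_{ij},h_{ij})=\pi(2^{v_i}-2^{v_j})$. Then every term in \eqref{eq:defect}
vanishes.

Conversely, suppose that every term vanishes. By Lemma~\ref{lem:parabola},
$t_{ij}\in S_{ij}$ for all $i<j$. So there are adjacent nodes $v_{ij}\in V_i$
and $v_{ji}\in V_j$ with $t_{ij}=2^{v_{ij}}-2^{v_{ji}}$, and this formula
remains true when $i$ and $j$ are exchanged. For distinct $i,j,\ell$ in any
order, we have $t_{ij}+t_{j\ell}+t_{\ell i}=0$, that is,
\begin{equation}\label{eq:labels}
2^{v_{ij}}+2^{v_{j\ell}}+2^{v_{\ell i}}
=2^{v_{i\ell}}+2^{v_{ji}}+2^{v_{\ell j}} .
\end{equation}
On each side, the exponents are three nodes with the distinct colors
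$i,j,\ell$. Binary expansions are unique, so both sides contain the same node of
color $i$, and $v_{ij}=v_{i\ell}$. Hence $v_i\coloneqq v_{ij}$ does not depend
on $j$, and $v_1,\dots,v_k$ form a clique.
\end{proof}

\section{Hardness for \texorpdfstring{$L_p$}{Lp}-Norms with
\texorpdfstring{$p\in(1,\infty)$}{p in (1, infinity)}}\label{sec:Lp}

We now read off $\norm{x}_2^2-c$ from the $L_p$-norm of a point near $\one$. We
move by $\eps x$ orthogonally to $\one$, and we move back along $\one$ by an
amount proportional to $\eps^2c$. Both moves affect the norm at order $\eps^2$.

\begin{theorem}\label{thm:main}
Fix $p\in(1,\infty)\cap\Q$. From $(G,k)$, one can compute in polynomial time a
rational matrix $A$ with $k$ rows and at most $|E|$ columns, and a rational
number $\Delta>0$, such that
\[
\max_{z\in Z(A)}\norm{z}_p^p\;
\begin{cases}
\ge k+\Delta&\text{if $(G,k)$ is a yes-instance,}\\
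\le k-\Delta&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\kappa\coloneqq(p-1)/2$. By Taylor's theorem, there is a constant $K$,
depending only on $p$, with
\begin{equation}\label{eq:taylor}
\bigl|(1+s)^p-1-ps-p\kappa s^2\bigr|\le K|s|^3
\qquad\text{for }|s|\le1/2 .
\end{equation}
Fix an integer $C\ge\max\{4p,\;4(p\kappa^3+8K)/(p\kappa)\}$.

\textbf{Construction.}
Take $g_0,\dots,g_q$ from Proposition~\ref{prop:quadratic} and let
$M\coloneqq1+\sum_{r=0}^q\norm{g_r}_\infty$. Then lower the last coordinate of
$g_0$ by $1/2$. By integrality, every anchored sum $(x,c)$ now satisfies
\begin{equation}\label{eq:half}
\norm{x}_2^2-c=\tfrac12\qquad\text{or}\qquad\norm{x}_2^2-c\le-\tfrac12,
\end{equation}
and the first case occurs for some anchored sum exactly if $(G,k)$ is a
yes-instance. Define
\[
\eps\coloneqq\frac1{CkM^3},\qquad
\Delta\coloneqq\frac{p\kappa\eps^2}{4},\qquad
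\psi(x,c)\coloneqq\eps x-\frac{\kappa\eps^2c}{k}\,\one ,
\]
and let $A$ have the columns $\one+\psi(g_0),\ \psi(g_1),\dots,\psi(g_q)$. All
these numbers are rational and computable in polynomial time.

\textbf{Correctness.}
By \eqref{eq:binary}, it suffices to consider $z=A\sigma$ with
$\sigma=(\sigma_0,\dots,\sigma_q)\in\{0,1\}^{q+1}$. Let
$(x,c)\coloneqq\sum_{r=0}^q\sigma_rg_r$ and $y\coloneqq\psi(x,c)$. Since $\psi$
is linear, $z=\sigma_0\one+y$. From $\norm{x}_\infty,|c|\le M$ and $C\ge4p$, we
get $\norm{y}_\infty\le2\eps M\le1/2$ and $\Delta<1$. If $\sigma_0=0$, this
already gives $\norm{z}_p^p\le k/2\le k-\Delta$.

Now let $\sigma_0=1$, so that $(x,c)$ is an anchored sum. Since
$\one^\top x=0$, we have
\[
\one^\top y=-\kappa\eps^2c
\qquad\text{and}\qquad
\norm{y}_2^2=\eps^2\norm{x}_2^2+\kappa^2\eps^4c^2/k .
\]
Summing \eqref{eq:taylor} over the coordinates of $y$ yields
\[
\norm{z}_p^p=k+p\kappa\eps^2\bigl(\norm{x}_2^2-c\bigr)+R,
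\]
where
\[
|R|\le p\kappa^3\eps^4c^2/k+Kk(2\eps M)^3
\le(p\kappa^3+8K)\,k\eps^3M^3
=(p\kappa^3+8K)\,\eps^2/C\le\Delta .
\]
As $p\kappa\eps^2=4\Delta$, the first case of \eqref{eq:half} gives
$\norm{z}_p^p\ge k+\Delta$, and the second gives $\norm{z}_p^p\le k-\Delta$.
\end{proof}

For the norm itself, the threshold becomes $k^{1/p}$. Padding the graph makes
this an integer.

\begin{corollary}\label{cor:main}
Fix $p\in(1,\infty)\cap\Q$. Each of \textsc{$L_p^p$-Max on Zonotopes},
\textsc{$L_p$-Max on Zonotopes}, and \textsc{Two-Layer ICNN $L_p$-Lipschitz
Constant} is W[1]-hard with respect to $d$. Under the ETH, none of them has a
$\rho(d)N^{o(d)}$-time algorithm for any computable function $\rho$.
\end{corollary}
\begin{proof}
For the first problem, use Theorem~\ref{thm:main} with threshold $k$.

For the second, write $p=a/b$ with positive integers $a,b$, and let
$m\coloneqq\lceil k^{1/a}\rceil$, so that $k\le m^a\le2^ak$. Add $m^a-k$ new
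colors to $G$, each consisting of one node adjacent to all other nodes. This
does not change the answer. Now apply Theorem~\ref{thm:main} and use the
threshold $(m^a)^{1/p}=m^b$.

For the third, apply Lemma~\ref{lem:duality} to the instance of the second
problem for the exponent $p'=p/(p-1)\in(1,\infty)\cap\Q$.

Each reduction runs in polynomial time and has $d=\mathcal O(k)$, which proves
W[1]-hardness. A $\rho(d)N^{o(d)}$-time algorithm would solve
\textsc{Multicolored Clique} in time $\rho'(k)|V|^{o(k)}$ for a computable
$\rho'$, and so would refute the ETH.
\end{proof}

The labels $2^v$ are only a convenience. One can use $v+Bv^2+B^2v^3$ with
$B=3|V|^2+1$ instead. A sum of three such labels determines the first three
power sums of the three nodes, and hence, by Newton's identities, the nodes
themselves. This is all that we needed from \eqref{eq:labels}. With these
labels, $M$ and $1/\Delta$ are polynomially bounded in $|V|$, as are all
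numerators and denominators in $A$. Thus Corollary~\ref{cor:main} also holds
when the numbers in the input are written in unary.

\section{Conclusion}

The hardness of $L_p$-norm maximization over zonotopes, and with it that of
$L_p$-Lipschitz constants of two-layer ICNNs, follows from
identity~\eqref{eq:defect} and one Taylor expansion. The norm enters only through
\eqref{eq:taylor}, where we need the quadratic coefficient $p(p-1)/2$ to be
positive. This shows why the argument stops at $p=1$, where the problem is
fixed-parameter tractable. Our proof does not address the question of
\citet{Das26} whether the problems belong to W[1].

\section{AI Use Statement}

The proofs and the text of this paper were produced by a language model. They
have not been checked by a human referee or a proof assistant.

\begin{thebibliography}{99}

\bibitem[Abboud et~al.(2014)]{ALW14}
A.~Abboud, K.~Lewi, and R.~Williams.
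Losing weight by gaining edges. In \emph{ESA}, 2014. arXiv:1311.3054.

\bibitem[Amos et~al.(2017)]{AXK17}
B.~Amos, L.~Xu, and J.~Z. Kolter.
Input convex neural networks. In \emph{ICML}, 2017.

\bibitem[Ari and Hildebrand(2026)]{AH26}
C.~Ari and R.~Hildebrand.
Hidden convexity via symmetric displacement covers: Mixed-integer quadratic
programming and integer cubic programming in fixed dimension.
arXiv:2609.18266, 2026.

\bibitem[Cao et~al.(2026)]{Cao26}
Cao et~al.
Preprint on the W[1]-hardness of $\ell_p$-norm maximization over zonotopes,
2026. Cited as described in Section~1.2 of arXiv:2608.24865.

\bibitem[Cygan et~al.(2015)]{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[Das et~al.(2026)]{Das26}
A.~Das, V.~Froese, M.~Grillo, D.~Gupta, C.~Hertrich, T.~J. Logarajah, G.~Loho,
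M.~More, and M.~Stargalla.
Parameterized complexity of $L_p$-Lipschitz constants for input convex neural
networks and $L_p$-norm maximization over zonotopes. arXiv:2608.24865, 2026.

\bibitem[Dewasurendra and Jayawardhana(2026)]{DJ26}
P.~Dewasurendra and S.~Jayawardhana.
Convex networks remain hard to certify: Dimension-accuracy barriers for
Lipschitz constants. arXiv:2608.16150, 2026.

\bibitem[Ferrez et~al.(2005)]{FFL05}
J.-A. Ferrez, K.~Fukuda, and T.~M. Liebling.
Solving the fixed rank convex quadratic maximization in binary variables by a
parallel zonotope construction algorithm.
\emph{European Journal of Operational Research}, 166(1):35--50, 2005.

\bibitem[Froese et~al.(2025)]{FGHS25}
V.~Froese, M.~Grillo, C.~Hertrich, and M.~Skutella.
Open problem: Fixed-parameter tractability of zonotope problems.
In \emph{COLT}, PMLR 291:6210--6214, 2025.

\bibitem[Froese et~al.(2026)]{FGHS26}
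V.~Froese, M.~Grillo, C.~Hertrich, and M.~Stargalla.
Parameterized hardness of zonotope containment and neural network verification.
In \emph{ICLR}, 2026. Extended version: arXiv:2509.22849.

\bibitem[Jiang et~al.(2011)]{JLYY11}
X.~Jiang, L.-H. Lim, Y.~Yao, and Y.~Ye.
Statistical ranking and combinatorial Hodge theory.
\emph{Mathematical Programming}, 127:203--244, 2011.

\bibitem[Pardalos and Vavasis(1991)]{PV91}
P.~M. Pardalos and S.~A. Vavasis.
Quadratic programming with one negative eigenvalue is NP-hard.
\emph{Journal of Global Optimization}, 1:15--22, 1991.

\bibitem[pipeline-math(2026)]{Pipeline26}
pipeline-math.
AI-generated proof of W[1]-hardness for $p=2$, 2026.
\url{https://github.com/Pengbinghui/pipeline-math/}.
Cited as described in Section~1.2 of arXiv:2608.24865.

\bibitem[Shenmaier(2020)]{Shenmaier20}
V.~Shenmaier.
Complexity and algorithms for finding a subset of vectors with the longest sum.
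\emph{Theoretical Computer Science}, 818:60--73, 2020.

\end{thebibliography}
\end{document}
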